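\documentclass{article}

\usepackage{fullpage,amsthm,amsmath,amssymb,amsbsy,amsfonts}

\title{A short proof of the sharp gradient estimate\\
for bounded harmonic functions in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Kresin and Maz'ya found the best constant in the pointwise estimate for the
gradient of a bounded harmonic function in the $n$-dimensional half-space, and
showed that it is also the best constant for the normal derivative. Their theorem
is derived here from the polarization identity and the triangle inequality. The
same argument determines all extremal functions for $n\geq 3$.

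\medskip
\noindent{\bf 2020 MSC.} Primary: 31B05; Secondary: 31B10, 35J05

\medskip
\noindent{\bf Keywords:} Bounded harmonic functions, sharp gradient estimates,
Khavinson's problem, polarization identity

\section{Introduction}

Among the real-part theorems of complex function theory (see \cite{KM1}) is the
sharp inequality
\begin{equation} \label{E_plane}
|f'(\zeta)|\leq \frac{2}{\pi\,\Im \zeta}\;\sup_{\Im w>0}|\Re f(w)|
\end{equation}
for functions analytic in the upper half-plane. As $|f'|=|\nabla \Re f|$, this is
a statement about harmonic functions, and one can ask for its analogue in the
half-space ${\mathbb R}^n_+=\{x=(x',x_n): x'\in{\mathbb R}^{n-1},\ x_n>0\}$.

The answer is the main theorem of the paper \cite{KM2} by Kresin and Maz'ya. A
real-valued bounded harmonic function $u$ in ${\mathbb R}^n_+$ satisfies
\begin{equation} \label{E_main}
|\nabla u(x)|\leq \frac{C_\infty}{x_n}\;\sup_{{\mathbb R}^n_+}|u|
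\end{equation}
with
\begin{equation} \label{E_const}
C_\infty=\frac{4(n-1)^{(n-1)/2}\,\omega_{n-1}}{n^{n/2}\,\omega_n}\;,
\end{equation}
where $\omega_n=2\pi^{n/2}/\Gamma(n/2)$ is the area of the unit sphere in
${\mathbb R}^n$. The constant cannot be diminished at any point, even if
$\nabla u$ is replaced by $\partial u/\partial x_n$. It equals $2/\pi$ for $n=2$,
in agreement with (\ref{E_plane}), and $4/(3\sqrt{3})$ for $n=3$.

The difficulty is to show that no oblique derivative needs a larger constant than
the normal one. In \cite{KM2} the constant for a given direction is written as a
double integral with a parameter. This is reduced to a single integral by finding
where the integrand changes sign, and is then majorized by means of the Schwarz
inequality and a two-parameter algebraic inequality, to which a separate section
is devoted.

The corresponding question for the ball goes back to Khavinson, who found the
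sharp bound for the radial derivative in dimension three \cite{Kh}. It was settled
by Markovi\'c \cite{Mar} near the boundary, by Kalaj \cite{Kal} for $n=4$, by
Melentijevi\'c \cite{Mel} for $n=3$, and by Liu \cite{Liu} for all $n\geq 3$.
Recently Khalfallah and Mateljevi\'c \cite{KhM} treated boundary values in $L^p$
and obtained a new proof of Liu's theorem. The half-space being a limit of balls,
the last two papers offer another approach to (\ref{E_main}). In both of them the
directional constant (or a power of it) is differentiated twice with respect to
the cosine of the angle between the direction and the radius. The result is shown
to be nonnegative with the help of Gegenbauer expansions in \cite{Liu}, and of
integration by parts in a weighted integral over the disk in \cite{KhM}.

\smallskip
The purpose of this note is to prove the theorem of Kresin and Maz'ya, for all
$n\geq 2$, without evaluating or differentiating the constant for any oblique
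direction. We observe that the kernel which represents the derivative in the
direction $\bs z$ is the value of a symmetric bilinear form at the pair
$(\bs e_n,\bs z)$, where $\bs e_n$ is the unit normal to the boundary. By
polarization, this kernel is a difference of two rotated copies of the kernel of
the normal derivative, taken with nonnegative weights whose sum is one. Hence its
$L^1$-norm is largest for $\bs z=\bs e_n$.

In Section 2 the directional constant is expressed as an integral over the sphere.
This formula is due to Kresin and Maz'ya \cite[Lemma 1 and Remark 1]{KM2}, and we
include its short derivation. Section 3 contains the polarization step, which
replaces all of the further analysis described above. The device itself is
classical: it is the usual way of proving that the norm of a self-adjoint operator
is determined by its quadratic form (see, e.g., \cite[Ch.~II, \S 2]{Con}). We are
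not aware of its earlier use in Khavinson's problem. The primitive which gives the
value (\ref{E_const}) also occurs in \cite[Section 5]{KM2}. In Section 4 we
conclude the proof and describe the cases of equality.

\section{The sharp constant for a directional derivative}

In what follows $n\geq 2$, all functions are real-valued, $(\cdot\,,\cdot)$ is the
inner product in ${\mathbb R}^n$, and $\bs e_n=(0,\dots,0,1)$. We write
${\mathbb S}^{n-1}$ for the unit sphere, $d\sigma$ for its area element, and
${\mathbb S}^{n-1}_+$ for the hemisphere $\sigma_n>0$. With each
$\sigma\in{\mathbb S}^{n-1}$ we associate the symmetric bilinear form
\begin{equation} \label{E_form}
K_\sigma(\bs a,\bs b)=(\bs a,\bs b)-n(\bs a,\sigma)(\bs b,\sigma),
\qquad \bs a,\bs b\in{\mathbb R}^n .
\end{equation}

As in \cite{KM2}, the space $h^\infty({\mathbb R}^n_+)$ consists of the Poisson
integrals
\begin{equation} \label{E_Poisson}
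u(x)=\frac{2}{\omega_n}\int_{{\mathbb R}^{n-1}}\frac{x_n}{|x-y|^n}\;u(y')\,dy',
\qquad y=(y',0),
\end{equation}
with boundary values $u(y')$ in $L^\infty({\mathbb R}^{n-1})$, and $\|u\|_\infty$
is the norm of these boundary values. Such integrals are precisely the bounded
harmonic functions in ${\mathbb R}^n_+$, and
$\|u\|_\infty=\sup_{{\mathbb R}^n_+}|u|$ (see \cite[Ch.~7]{ABR}).

\begin{lemma} \label{L_1}
Let $x\in{\mathbb R}^n_+$ and $|\bs z|=1$. The least number
${\mathcal C}_\infty(x;\bs z)$ such that
$$
|(\nabla u(x),\bs z)|\leq{\mathcal C}_\infty(x;\bs z)\,\|u\|_\infty
$$
for all $u\in h^\infty({\mathbb R}^n_+)$ is
\begin{equation} \label{E_dir}
{\mathcal C}_\infty(x;\bs z)=\frac{1}{\omega_n x_n}
\int_{{\mathbb S}^{n-1}}|K_\sigma(\bs e_n,\bs z)|\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma=(x-y)/|x-y|$. Then $\sigma_n=x_n/|x-y|$ and
$$
\nabla_x\,\frac{x_n}{|x-y|^n}=\frac{\bs e_n-n\sigma_n\sigma}{|x-y|^n}\;.
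$$
This is $O\big((1+|y'|)^{-n}\big)$ locally uniformly in $x$, so (\ref{E_Poisson})
may be differentiated under the integral sign. The central projection
$y'\mapsto\sigma$ is a diffeomorphism of ${\mathbb R}^{n-1}$ onto
${\mathbb S}^{n-1}_+$, and the element $dy'$ is seen from $x$ under the solid
angle $d\sigma=\sigma_n|x-y|^{1-n}dy'=x_n|x-y|^{-n}dy'$. Therefore
\begin{equation} \label{E_repr}
(\nabla u(x),\bs z)=\frac{2}{\omega_n x_n}\int_{{\mathbb S}^{n-1}_+}
K_\sigma(\bs e_n,\bs z)\;u\big(y'(\sigma)\big)\,d\sigma .
\end{equation}
Subject to $\|u\|_\infty\leq 1$, the modulus of the right-hand side is largest for
the boundary values $u(y'(\sigma))=\sgn K_\sigma(\bs e_n,\bs z)$. Since
$K_{-\sigma}=K_\sigma$, this gives (\ref{E_dir}).
\end{proof}

\section{An auxiliary integral inequality}

We now estimate the integral in (\ref{E_dir}), allowing both arguments of the
form to vary.

\begin{lemma} \label{L_2}
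Let $C_\infty$ be defined by $(\ref{E_const})$. For any unit vectors
$\bs a,\bs b\in{\mathbb R}^n$,
\begin{equation} \label{E_ineq}
\int_{{\mathbb S}^{n-1}}|K_\sigma(\bs a,\bs b)|\,d\sigma\leq\omega_n C_\infty ,
\end{equation}
with equality if $\bs a=\bs b$.
\end{lemma}

\begin{proof}
(i) {\it Equal arguments.} Let $\bs v\neq 0$, and let $\vartheta$ be the angle
between $\sigma$ and $\bs v$. In spherical coordinates with axis $\bs v$,
$$
\int_{{\mathbb S}^{n-1}}|K_\sigma(\bs v,\bs v)|\,d\sigma
=2\omega_{n-1}|\bs v|^2\int_0^{\pi/2}
\big|(n\cos^2\vartheta-1)\sin^{n-2}\vartheta\big|\,d\vartheta .
$$
The expression under the modulus sign is the derivative of
$\cos\vartheta\,\sin^{n-1}\vartheta$. On $[0,\pi/2]$ the latter function increases
from $0$ to the value $(n-1)^{(n-1)/2}n^{-n/2}$, taken at $\cos^2\vartheta=1/n$,
and then decreases to $0$. So the last integral is twice this value, and
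\begin{equation} \label{E_diag}
\int_{{\mathbb S}^{n-1}}|K_\sigma(\bs v,\bs v)|\,d\sigma
=\omega_n C_\infty|\bs v|^2 .
\end{equation}
Clearly, (\ref{E_diag}) holds for $\bs v=0$ too.

\smallskip
(ii) {\it The general case.} Since $K_\sigma$ is bilinear and symmetric,
\begin{equation} \label{E_polar}
4K_\sigma(\bs a,\bs b)=K_\sigma(\bs a+\bs b,\,\bs a+\bs b)
-K_\sigma(\bs a-\bs b,\,\bs a-\bs b).
\end{equation}
By the triangle inequality and (\ref{E_diag}),
\[
\int_{{\mathbb S}^{n-1}}|K_\sigma(\bs a,\bs b)|\,d\sigma\leq
\omega_n C_\infty\,\frac{|\bs a+\bs b|^2+|\bs a-\bs b|^2}{4}
=\omega_n C_\infty . \qedhere
\]
\end{proof}

\section{The sharp constant for the gradient}

The two lemmas together give Theorem 1 of \cite{KM2}.

\begin{theorem}[Kresin and Maz'ya] \label{T_1}
Let $x\in{\mathbb R}^n_+$. The least number ${\mathcal C}_\infty(x)$ such that
\begin{equation} \label{E_thm}
|\nabla u(x)|\leq{\mathcal C}_\infty(x)\,\|u\|_\infty
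\end{equation}
for all $u\in h^\infty({\mathbb R}^n_+)$ is
$$
{\mathcal C}_\infty(x)=\frac{C_\infty}{x_n}
=\frac{4(n-1)^{(n-1)/2}\,\omega_{n-1}}{n^{n/2}\,\omega_n\,x_n}\;.
$$
The same number is the least possible when $\nabla u$ in $(\ref{E_thm})$ is
replaced by $\partial u/\partial x_n$.
\end{theorem}

\begin{proof}
By Lemmas \ref{L_1} and \ref{L_2}, for every unit vector $\bs z$,
$$
{\mathcal C}_\infty(x;\bs z)\leq\frac{C_\infty}{x_n}
={\mathcal C}_\infty(x;\bs e_n).
$$
Since $|\nabla u(x)|=\max_{|\bs z|=1}|(\nabla u(x),\bs z)|$, we have
${\mathcal C}_\infty(x)=\sup_{|\bs z|=1}{\mathcal C}_\infty(x;\bs z)$, and both
assertions follow.
\end{proof}

The proof also shows when the estimate is attained.

\begin{corollary} \label{C_1}
Let $n\geq 3$ and $x\in{\mathbb R}^n_+$. Then
${\mathcal C}_\infty(x;\bs z)<{\mathcal C}_\infty(x)$ for all unit vectors
$\bs z\neq\pm\bs e_n$. Equality holds in $(\ref{E_thm})$ if and only if, for some
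real constant $c$,
\begin{equation} \label{E_extr}
u(y')=c\,\sgn\big(|y'-x'|^2-(n-1)x_n^2\big)
\quad\mbox{for almost all } y'\in{\mathbb R}^{n-1}.
\end{equation}
\end{corollary}

\begin{proof}
Take $\bs a=\bs e_n$ and $\bs b=\bs z\neq\pm\bs e_n$ in (\ref{E_polar}). As
$n\geq 3$, some $\sigma\in{\mathbb S}^{n-1}$ is orthogonal to both vectors, and at
this point $K_\sigma(\bs a\pm\bs b,\bs a\pm\bs b)=|\bs a\pm\bs b|^2>0$. Thus, on a
nonempty open subset of the sphere, the right-hand side of (\ref{E_polar}) is a
difference of two positive numbers, and the triangle inequality is strict there.
This proves the first assertion.

It follows that equality holds in (\ref{E_thm}) exactly when
$|(\nabla u(x),\bs e_n)|={\mathcal C}_\infty(x;\bs e_n)\|u\|_\infty$. The kernel
$$
K_\sigma(\bs e_n,\bs e_n)=1-n\sigma_n^2=\frac{|y'-x'|^2-(n-1)x_n^2}{|x-y|^2}
$$
vanishes only on a set of measure zero. Hence, by (\ref{E_repr}), the last
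condition is equivalent to (\ref{E_extr}).
\end{proof}

\begin{remark}
For $n=2$ all directions are extremal. Indeed, if $\vartheta$ and $\alpha$ are the
polar angles of $\sigma$ and $\bs z$ measured from $\bs e_2$, then
$K_\sigma(\bs e_2,\bs z)=-\cos(2\vartheta-\alpha)$, and (\ref{E_dir}) equals
$2/(\pi x_2)$ for every $\alpha$.
\end{remark}

\begin{remark}
Applying Theorem \ref{T_1} to $u-(\sup u+\inf u)/2$, one recovers the estimate in
terms of the oscillation given in \cite[Remark 2]{KM2},
$$
|\nabla u(x)|\leq\frac{C_\infty}{2x_n}
\Big(\sup_{{\mathbb R}^n_+}u-\inf_{{\mathbb R}^n_+}u\Big).
$$
It turns into an equality for the boundary values (\ref{E_extr}).
\end{remark}

\end{document}
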